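\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\ol}{\overline}
\newcommand{\dbar}{\ol\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\bs}{\mathcal{O}_{L^2}}
\newcommand{\HL}{H^{0,1}_{L^2}}
\newcommand{\HW}{H^{0,n-1}_{W^1}}
\DeclareMathOperator{\supp}{supp}

\title[Annuli and complex lines]{An elementary approach to the
$L^2$-Dolbeault cohomology of annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Chakrabarti, Laurent-Thi\'ebaut and
Shaw on the closed range of $\dbar$ in annuli whose holes are intersections or
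products, and on $W^1$ estimates in these holes. The proofs rest on one
inequality on the complement of the hole. It passes to intersections by
addition, and for products it follows from the Cauchy formula in one variable.
Several of the original hypotheses turn out to be unnecessary.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Results}
Throughout, $n\geq 2$. By an \emph{annulus} we mean a connected open set
$\Omega=\wt\Omega\setminus K$, where $\wt\Omega\subset\cx^n$ is open and the
\emph{hole} $K\subset\wt\Omega$ is compact. Chakrabarti, Laurent-Thi\'ebaut and
Shaw \cite{CLS} showed that $\dbar$, acting on $L^2$ functions, has closed
range on annuli with certain non-smooth holes. The purpose of this paper is to
give simpler proofs of their four main theorems. We keep their numbering, and
state each theorem under the hypotheses that our proof needs.

For an open set $D$, let $H^{0,q}_{L^2}(D)$ be the space of $\dbar$-closed
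$(0,q)$-forms with coefficients in $L^2(D)$, modulo those which are $\dbar$ of a
form with coefficients in $L^2(D)$. Thus $\HL(D)$ is Hausdorff exactly when
$\dbar$ has closed range in $L^2_{0,1}(D)$. The groups $H^{0,q}_{W^1}(D)$ are
defined in the same way from the Sobolev space $W^1(D)$. For a compact set $K$,
we follow \cite{CLS} and write $\HW(K)=0$ if, whenever
$f\in W^1_{0,n-1}(\cx^n)$ satisfies $\dbar f=0$ on $K$, some
$u\in W^1_{0,n-2}(\cx^n)$ satisfies $\dbar u=f$ on $K$. Both equations are meant
almost everywhere.

\begin{thm}\label{thm-hole}
Let $\Omega=\wt\Omega\setminus\ol V$ be an annulus, where $V$ is an open set with
Lipschitz boundary. Then $\HL(\Omega)$ is Hausdorff if and only if
$\HL(\wt\Omega)$ is Hausdorff and $\HW(V)=0$.
\end{thm}

The first class of non-smooth holes consists of intersections.

\begin{thm}\label{thm-int}
Let $\Omega_j=\wt\Omega\setminus K_j$, $1\leq j\leq N$, be annuli with
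$\HL(\Omega_j)$ Hausdorff, and let $\Omega=\wt\Omega\setminus\bigcap_jK_j$. Then
$\HL(\Omega)$ is Hausdorff.
\end{thm}

\begin{cor}\label{cor-int}
Let $V_1,\dots,V_N\Subset\cx^n$ be Lipschitz domains with $\HW(V_j)=0$. Then
$\HW\bigl(\bigcap_j\ol{V_j}\bigr)=0$.
\end{cor}

In \cite[Theorem~2]{CLS} the sets $\Omega_i\cap\Omega_j$ are required to be
connected, and there is a similar requirement in
\cite[Corollaries~1.1 and~4.1]{CLS}. We do not need it.

The second class consists of products
\begin{equation}\label{eq-product}
K=K_1\times\dots\times K_N\subset\cx^n,\qquad N\geq 2,
\end{equation}
where each $K_j$ is an \emph{arbitrary} nonempty compact subset of $\cx^{n_j}$,
$n_j\geq1$.

\begin{thm}\label{thm-W1}
For $K$ as in \eqref{eq-product}, $\HW(K)=0$. In particular, $\HW(V)=0$ if $V$
is a product of two or more bounded Lipschitz domains.
\end{thm}

\begin{thm}\label{thm-coh}
Let $\Omega=\wt\Omega\setminus K$ be an annulus with $K$ as in
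\eqref{eq-product}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\HL(\wt\Omega)$ is Hausdorff, so is $\HL(\Omega)$.
\item Suppose that $N\geq3$, or that $\cx^{n_j}\setminus K_j$ is connected for
some $j$ with $n_j\geq2$. If $\HL(\wt\Omega)=0$, then $\HL(\Omega)=0$.
\end{enumerate}
\end{thm}

Part (a) includes the Chinese Coin Problem, in which a bidisc is removed from a
ball. Theorems~3 and~4 of \cite{CLS} impose cohomological conditions on the
factors, and the latter also asks for a product neighborhood
$U_1\times\dots\times U_N$ of $K$ inside $\wt\Omega$. None of this is needed.

Vanishing is obtained in \cite{CLS} for $n\geq3$, under the standing assumption
(made in Section~5 there) that the sets $U_j\setminus K_j$ are connected.
Part~(b) covers that situation. Indeed, $n\geq 3$ forces $N\geq3$ or some
$n_j\geq2$, and $\cx^{n_j}\setminus K_j$ is connected since each of its
components meets $U_j\setminus K_j$. We show in Section~\ref{sec-example} that
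vanishing can fail if connectedness is left out.

\subsection{Remarks}
The proofs in \cite{CLS} use $L^2$ Serre duality, a topological version of
Leray's theorem, a computation of \v{C}ech groups by Hilbert tensor products of
Bergman spaces, and the $L^2$ K\"unneth formula. We replace all of these by the
inequality
\[
\norm{u}_{L^2(\cx^n\setminus K)}\leq C\norm{\dbar u}_{L^2(\cx^n\setminus K)}
\]
for functions which vanish outside a fixed ball. A closed range estimate
controls $u$ only up to a holomorphic function, so that combining several such
estimates leads to a Cousin problem. The inequality above controls $u$ itself,
and inequalities of this kind can be added.

Closed range on annuli between smooth pseudoconvex domains goes back to
\cite{Hor1,FK,Sh}. Estimates for forms vanishing near the outer boundary belong
to the mixed boundary problem studied by Li and Shaw \cite{LiSh} and, for
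$\mathcal C^{1,1}$ holes, by Chakrabarti and Harrington \cite{CH1}. In
\cite{CH2}, exact sequences separate the contributions of $\wt\Omega$ and of the
hole in every degree. Yao and Zhang \cite{YZ} prove Sobolev estimates in every
positive degree on products whose factors admit suitable homotopy formulas.
Theorem~\ref{thm-W1} concerns one degree only, but assumes nothing about the
factors.

Several of the devices below are borrowed. Lemma~\ref{lem-lines} is the classical
solution of $\dbar$ with compact support, familiar from Ehrenpreis' approach to
Hartogs' theorem (\cite{Eh}, \cite[Theorem~2.3.1]{Hor2}). The cutoff and
compactness arguments in Proposition~\ref{prop-range} are of a standard kind
(cf.\ \cite[Proposition~2.2]{CLS} and \cite[\S1.1]{Hor1}).
Propositions~\ref{prop-W1} and~\ref{prop-converse} adapt the argument of
Laurent-Thi\'ebaut and Shaw \cite[Proposition~4.7]{LS}, also used in \cite{CLS},
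with integration by parts in place of Serre duality. The covering of the
complement of a product by products is as in \cite{Fr,CLS}.

\section{A condition on the hole for closed range}

\subsection{Notation and preliminaries}
We write $K^c=\cx^n\setminus K$, $B_R=\{|z|<R\}$,
$\dbar_k=\partial/\partial\ol z_k$ and $\omega=dz_1\wedge\dots\wedge dz_n$.
Derivatives are taken in the sense of distributions. The $L^2$ norm on a set $E$
is $\norm{\cdot}_E$; for a form, its square is the sum of the squared norms of
the coefficients. The norm of $W^1(\cx^n)$ is $\norm{\cdot}_{W^1}$. For $D$ open,
$\bs(D)$ is the space of holomorphic functions in $L^2(D)$, and
\begin{align*}
A(D)&=\{u\in L^2(D):\dbar u\in L^2_{0,1}(D)\},\\
A_R(D)&=\{u\in A(D):u=0\text{ for }|z|>R\}.
\end{align*}
Products with cutoff functions are extended by zero. The letter $C$ denotes
constants independent of the functions and forms being estimated.

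Call a compact set $K$ \emph{coercive} if for each $R>0$ there is a $C$ such that
\begin{equation}\label{eq-coercive}
\norm{u}_{K^c}\leq C\norm{\dbar u}_{K^c}\qquad\text{for all }u\in A_R(K^c).
\end{equation}
No condition is imposed on $u$ along the boundary of $K$.

We use the following textbook facts. The closed range results,
Theorems~\ref{thm-int} and~\ref{thm-coh}(a), need only the first three.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item $\HL(D)$ is Hausdorff if and only if there is a $C$ such that each
$u\in A(D)$ satisfies $\norm{u-h}_D\leq C\norm{\dbar u}_D$ for some $h\in\bs(D)$
\cite[Theorem~1.1.1]{Hor1}.

\item On an annulus, each $h\in\bs(\Omega)$ extends to an element of
$\bs(\wt\Omega)$ (Hartogs' theorem, \cite[Theorem~2.3.2]{Hor2}).

\item If $L\subset D$ is compact and $\norm{u_\nu}_D+\norm{\dbar u_\nu}_D$ is
bounded, then a subsequence of the functions $u_\nu$ converges in $L^2(L)$
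(interior ellipticity of $\dbar$ on functions, and Rellich's lemma).

\item If $q\geq1$ and $\alpha\in L^2_{0,q}(B_{2R})$ is $\dbar$-closed, there is a
$v\in W^1_{0,q-1}(\cx^n)$ with $\dbar v=\alpha$ on $B_R$ and
$\norm{v}_{W^1}\leq C\norm{\alpha}_{B_{2R}}$. (Cut off the minimal $L^2$ solution
on the ball \cite{Hor1}, and use interior ellipticity.)

\item If $n\geq3$, each compactly supported $\dbar$-closed form in
$L^2_{0,2}(\cx^n)$ is $\dbar$ of a compactly supported form in $L^2_{0,1}(\cx^n)$
\cite[\S9.1]{CS}.

\item Let $D$ be bounded, with Lipschitz boundary. There is a bounded extension
operator $W^1(D)\to W^1(\cx^n)$ \cite[Chapter~VI]{St}, and
$\mathcal C^\infty(\cx^n)|_D$ is dense in $A(D)$ in the graph norm (Friedrichs'
lemma; see \cite[Lemma~4.3.2]{CS}, \cite[\S2]{CH2}).
\end{enumerate}

\subsection{The Cauchy transform along parallel lines}
Let $e_k$ be the $k$-th coordinate vector, and let $D$ be an open set with
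$D+\cx e_k=D$. For $g\in L^2(D)$ vanishing for $|z|>R$, put
\[
T_kg(z)=\frac1\pi\int_{\cx}g(z-\zeta e_k)\,\frac{d\lambda(\zeta)}{\zeta},
\qquad z\in D,
\]
where $\lambda$ is area measure. When $|z|<r$, only $|\zeta|<r+R$ contributes, so
Minkowski's inequality gives
\begin{equation}\label{eq-T}
\norm{T_kg}_{D\cap B_r}\leq 2(r+R)\norm{g}_D.
\end{equation}

\begin{lem}\label{lem-lines}
Let $D$ be an open set with $D+\cx e_k=D$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $u\in A_R(D)$, then $\norm{u}_D\leq4R\norm{\dbar_ku}_D$.
\item If $F=\sum F_j\,d\ol z_j\in L^2_{0,1}(D)$ is $\dbar$-closed and vanishes
for $|z|>R$, then $\dbar T_kF_k=F$ on $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $1/(\pi\zeta)$ is a fundamental solution of $\partial/\partial\ol\zeta$, we
have $\dbar_kT_kg=g$. Translation by $\zeta e_k$ preserves $D$ and commutes with
$\dbar$. By Fubini's theorem, $T_k$, acting on coefficients, therefore commutes
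with $\dbar$ on the function $u$ and on the form $F$. In (a) this gives
$u=\dbar_kT_ku=T_k\dbar_ku$, and we apply \eqref{eq-T} with $r=R$. In (b) it shows
that $T_kF$ is $\dbar$-closed, so $\dbar_jT_kF_k=\dbar_kT_kF_j=F_j$ for all $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-hole}}
We relate coercivity first to the annulus, and then to the hole.

\begin{prop}\label{prop-range}
Let $\Omega=\wt\Omega\setminus K$ be an annulus. Then $\HL(\Omega)$ is Hausdorff
if and only if $\HL(\wt\Omega)$ is Hausdorff and $K$ is coercive.
\end{prop}

\begin{proof}
Fix $\chi\in\mathcal C_0^\infty(\wt\Omega)$ with $\chi=1$ near $K$.

Suppose that $\HL(\Omega)$ is Hausdorff. For $u\in A(\Omega)$, (F1) and (F2) give
an $h\in\bs(\wt\Omega)$ such that, with $w=\chi(u-h)$,
\begin{equation}\label{eq-w}
\norm{u-h}_\Omega+\norm{w}_\Omega+\norm{\dbar w}_\Omega
\leq C\norm{\dbar u}_\Omega .
\end{equation}
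We use this twice, together with Lemma~\ref{lem-lines}(a) for $D=\cx^n$. First
let $u\in A(\wt\Omega)$. Then $w\in A(\cx^n)$ is supported in $\supp\chi$, and
$\dbar w=\dbar u$ on $K$, so
\[
\norm{u-h}_K\leq\norm{w}_{\cx^n}\leq C\norm{\dbar w}_{\cx^n}
\leq C\norm{\dbar u}_{\wt\Omega}.
\]
By \eqref{eq-w} and (F1), $\HL(\wt\Omega)$ is Hausdorff. Next let
$u\in A_R(K^c)$, where we may assume that $\supp\chi\subset B_R$. The function
$u-w$ equals $h$ near $K$, so it extends to a $v\in A_R(\cx^n)$ with $\dbar v=0$
near $K$. Hence
\[
\norm{u-w}_{K^c}\leq4R\norm{\dbar v}_{\cx^n}
=4R\norm{\dbar u-\dbar w}_{K^c}\leq C\norm{\dbar u}_{K^c}.
\]
By \eqref{eq-w} again, $K$ is coercive.

Conversely, suppose that $\HL(\wt\Omega)$ is Hausdorff and $K$ is coercive. Let
$u\in A(\Omega)$ be orthogonal to $\bs(\Omega)$. Apply \eqref{eq-coercive} to
$\chi u$, and (F1) on $\wt\Omega$ to $(1-\chi)u$. For some $h\in\bs(\wt\Omega)$ we
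get
\begin{equation}\label{eq-compact}
\begin{aligned}
\norm{u}_\Omega\leq\norm{u-h}_\Omega
&\leq\norm{\chi u}_{K^c}+\norm{(1-\chi)u-h}_{\wt\Omega}\\
&\leq C\bigl(\norm{\dbar u}_\Omega+\norm{u}_L\bigr),
\end{aligned}
\end{equation}
where $L=\supp\dbar\chi$ is a compact subset of $\Omega$. If the estimate in (F1)
failed on $\Omega$, there would be $u_\nu\perp\bs(\Omega)$ with
$\norm{u_\nu}_\Omega=1$ and $\norm{\dbar u_\nu}_\Omega\to0$. By (F3) a subsequence
converges in $L^2(L)$. By \eqref{eq-compact}, applied to differences, it
converges in $L^2(\Omega)$. Its limit has norm $1$, is holomorphic, and is
orthogonal to $\bs(\Omega)$, which is impossible.
\end{proof}

\begin{prop}\label{prop-W1}
If $K$ is coercive, then $\HW(K)=0$, and the solution of $\dbar u=f$ on $K$ can be
chosen with $\norm{u}_{W^1}\leq C\norm{f}_{W^1}$.
\end{prop}

\begin{proof}
Let $K\subset B_R$, and let $f\in W^1_{0,n-1}(\cx^n)$ satisfy $\dbar f=0$ on $K$.
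For $\varphi\in\mathcal C_0^\infty(B_{2R})$, integration by parts and
\eqref{eq-coercive} give
\[
\Bigl|\int_{\cx^n}f\wedge\dbar\varphi\wedge\omega\Bigr|
=\Bigl|\int_{K^c}\varphi\,\dbar f\wedge\omega\Bigr|
\leq C\norm{f}_{W^1}\norm{\dbar\varphi}_{K^c}.
\]
The first integral is thus a bounded linear functional of
$\dbar\varphi|_{K^c}$. By the Riesz representation theorem it equals
$\int g\wedge\dbar\varphi\wedge\omega$ for some $g\in L^2_{0,n-1}(\cx^n)$ with
$g=0$ on $K$ and $\norm{g}_{\cx^n}\leq C\norm{f}_{W^1}$. This says that $f-g$ is
$\dbar$-closed on $B_{2R}$. By (F4), $f-g=\dbar u$ on $B_R$ with
$\norm{u}_{W^1}\leq C\norm{f}_{W^1}$, and on $K$ we have $\dbar u=f$.
\end{proof}

\begin{prop}\label{prop-converse}
Let $V$ be a bounded open set with Lipschitz boundary. Then $K=\ol V$ is coercive
if and only if $\HW(V)=0$.
\end{prop}

\begin{proof}
Forms in $W^1(V)$ extend to $\cx^n$, and $K\setminus V$ has measure zero. So if
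$K$ is coercive, then $\HW(V)=0$ by Proposition~\ref{prop-W1}.

Suppose that $\HW(V)=0$, and let $K\subset B_R$. By (F6) on $B_{2R}\setminus K$,
followed by a cutoff, it is enough to prove the inequality in
\eqref{eq-coercive} for $u\in\mathcal C_0^\infty(B_{2R})$. Let $\alpha$ be the
$(0,n)$-form equal to $\ol u\,\ol\omega$ on $K^c$ and to $0$ on $K$. By (F4),
$\alpha=\dbar f$ on $B_{2R}$ with $\norm{f}_{W^1}\leq C\norm{u}_{K^c}$. Since
$\dbar f=0$ on $V$, the hypothesis, the open mapping theorem and (F6) give a
$v\in W^1_{0,n-2}(\cx^n)$ with $\dbar v=f$ on $V$ and
$\norm{v}_{W^1}\leq C\norm{f}_{W^1}$. Then $g=f-\dbar v$ vanishes on $K$,
$\norm{g}_{\cx^n}\leq C\norm{u}_{K^c}$, and $\dbar g=\alpha$ on $B_{2R}$.
Therefore
\[
2^n\norm{u}_{K^c}^2=\Bigl|\int_{\cx^n}u\,\alpha\wedge\omega\Bigr|
=\Bigl|\int_{K^c}g\wedge\dbar u\wedge\omega\Bigr|
\leq C\norm{u}_{K^c}\norm{\dbar u}_{K^c}.\qedhere
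\]
\end{proof}

Theorem~\ref{thm-hole} is the combination of Propositions~\ref{prop-range}
and~\ref{prop-converse}.

\section{Case of an intersection}

\subsection{Proof of Theorem~\ref{thm-int}}
A finite intersection $K=\bigcap_jK_j$ of coercive sets is coercive. Indeed,
$K^c=\bigcup_jK_j^c$, so for $u\in A_R(K^c)$,
\begin{equation}\label{eq-sum}
\norm{u}_{K^c}\leq\sum_j\norm{u}_{K_j^c}\leq C\sum_j\norm{\dbar u}_{K_j^c}
\leq CN\norm{\dbar u}_{K^c}.
\end{equation}
In Theorem~\ref{thm-int}, each $K_j$ is coercive and $\HL(\wt\Omega)$ is
Hausdorff, by Proposition~\ref{prop-range}. The union $\Omega$ of the $\Omega_j$
is connected, because they have a common point. By \eqref{eq-sum} and
Proposition~\ref{prop-range}, $\HL(\Omega)$ is Hausdorff.\qed

\subsection{Proof of Corollary~\ref{cor-int}}
Each $\ol{V_j}$ is coercive by Proposition~\ref{prop-converse}. Apply
\eqref{eq-sum} and Proposition~\ref{prop-W1}.\qed

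\section{Case of a product}

Grouping the factors, write $K=K'\times K''\subset\cx^m\times\cx^{n-m}$ with
$1\leq m<n$. Then $K^c$ is the union of the open sets
\begin{equation}\label{eq-cover}
D_1=\cx^m\times(\cx^{n-m}\setminus K''),\qquad
D_n=(\cx^m\setminus K')\times\cx^{n-m},
\end{equation}
and $D_k+\cx e_k=D_k$ for $k=1,n$. For $u\in A_R(K^c)$,
Lemma~\ref{lem-lines}(a) gives
\[
\norm{u}_{K^c}^2\leq\norm{u}_{D_1}^2+\norm{u}_{D_n}^2
\leq16R^2\bigl(\norm{\dbar_1u}_{D_1}^2+\norm{\dbar_nu}_{D_n}^2\bigr)
\leq16R^2\norm{\dbar u}_{K^c}^2.
\]
Thus \emph{every product \eqref{eq-product} is coercive}.

\subsection{Proof of Theorem~\ref{thm-W1}}
The first assertion now follows from Proposition~\ref{prop-W1}. The second
follows from Proposition~\ref{prop-converse}, since a product of bounded
Lipschitz domains is a Lipschitz domain.\qed

\subsection{Proof of Theorem~\ref{thm-coh}}
Since $K$ is coercive, (a) follows from Proposition~\ref{prop-range}.

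In (b) we can arrange that $m\geq2$ and that $\cx^m\setminus K'$ is connected. If
some factor has these properties, reorder the coordinates and take it as $K'$.
If $N\geq3$, take $K'=K_1\times K_2$. Each point of its complement lies on a
complex line missing $K'$, and so is joined to the exterior of a large ball. In
both cases $n\geq3$.

Let $f\in L^2_{0,1}(\Omega)$ be $\dbar$-closed, and let
$\chi\in\mathcal C_0^\infty(\wt\Omega)$ equal $1$ near $K$. The form
$\dbar\chi\wedge f$ is $\dbar$-closed and has compact support in $\Omega$. By (F5)
it equals $\dbar g$ on $\cx^n$ for a compactly supported $g\in L^2_{0,1}(\cx^n)$.
On $\Omega$ we have $f=F+G$, where
\[
F=\chi f-g\in L^2_{0,1}(K^c),\qquad G=(1-\chi)f+g\in L^2_{0,1}(\wt\Omega)
\]
are $\dbar$-closed. By hypothesis $G\in\dbar A(\wt\Omega)$, so it remains to show
that $F\in\dbar A(K^c)$.

Choose $R$ so that $K\subset B_R$ and $F=0$ for $|z|>R$. For $k=1,n$, the function
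$u_k=T_kF_k$ solves $\dbar u_k=F$ on the set $D_k$ of \eqref{eq-cover}, by
Lemma~\ref{lem-lines}(b). Neither $T_1$ nor $T_n$ integrates in $z_2$, so both
functions vanish where $|z_2|>R$. Their difference is holomorphic on
\[
D_1\cap D_n=(\cx^m\setminus K')\times(\cx^{n-m}\setminus K'').
\]
Every component of this set meets $\{|z_2|>R\}$, because $m\geq2$ and
$\cx^m\setminus K'$ is connected. Hence $u_1=u_n$ on $D_1\cap D_n$, and together
they define a solution of $\dbar u=F$ on $K^c$. By \eqref{eq-T}, $u$ is square
integrable on $B_R\setminus K$. On the connected set $\{|z|>R\}$ it is holomorphic
and vanishes where $|z_2|>R$, so it vanishes identically there. Thus
$u\in A(K^c)$.\qed

\subsection{An example}\label{sec-example}
When $N=2$, the connectedness assumption in Theorem~\ref{thm-coh}(b) cannot be
dropped. Write $z=(z',z_3)\in\cx^2\times\cx$, and let
\[
K=\{1\leq|z'|\leq2\}\times\{|z_3|\leq1\},\qquad\Omega=B_5\setminus K.
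\]
This is an annulus, since each of its points lies on a complex line missing $K$.
Choose $\psi\in\mathcal C^\infty(\cx)$ with $\psi(\zeta)=1/\zeta$ for
$|\zeta|\geq1/2$. Let $f=\dbar(\psi(z_3))$ where $|z'|<1$, and $f=0$ elsewhere in
$\Omega$. Then $f$ is smooth, bounded and $\dbar$-closed on $\Omega$. If
$f=\dbar u$, then
\[
I(z')=\int_{|z_3|=2}u(z',z_3)\,dz_3
\]
is holomorphic for $|z'|<3$. By Cauchy's theorem, applied to $u$ and to
$u-\psi(z_3)$ respectively, $I=0$ for $2<|z'|<3$ and $I=2\pi i$ for $|z'|<1$.
This is impossible, so $\HL(\Omega)\neq0$, although $\HL(B_5)=0$.

\end{document}
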